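\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amssymb}
\numberwithin{equation}{section}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ns}{\mathcal{N}}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}

\title{\textbf{From free fermions to all eigenvectors \\ of the Haldane--Shastry chain by one-step nesting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lamers and Serban showed that the Yangian highest-weight eigenvectors of the $\mathit{SU}(r)$ Haldane--Shastry chain come from the fermionic $\mathit{SU}(r-1)$ spin-Calogero--Sutherland model at coupling $\beta^\star=1$. They left open the descendants, which make up most of the Hilbert space, and the partially isotropic ($q$-deformed) chain.

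We settle both questions. For any rank, any length and any real anisotropy we obtain a \emph{complete} orthogonal eigenbasis from the model with one colour fewer at $\beta^\star=1$. All wave functions are given by a single formula: apply an explicit product of Dunkl or Cherednik operators to a Slater determinant, and then erase from the plane waves every momentum that is not part of the motif. The norms factorise completely.
\end{abstract}

\tableofcontents

\section{Introduction}

A few interacting spin chains have eigenvectors that can be written down without solving any Bethe equations. The standard example is the Haldane--Shastry chain \cite{Hal88,Sha88}
\begin{equation}\label{eq:HS}
 H^{\textsc{hs}}=\sum_{i<j}^N\frac{1-P_{ij}}{4\sin^2[\pi(i-j)/N]}\,,
\end{equation}
where each site carries one of the colours $0,\dots,r-1$ and $P_{ij}$ exchanges two of them. It is tied in two ways to the fermionic spin-Calogero--Sutherland model
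\begin{equation}\label{eq:CS}
 \widetilde H^{\textsc{cs}}=-\frac12\sum_j\frac{\partial^2}{\partial x_j^2}+\sum_{i<j}\frac{\beta\,(\beta+P_{ij})}{4\sin^2[(x_i-x_j)/2]}\,.
\end{equation}
The first is \emph{freezing} \cite{Pol93,BGHP93}: the chain is the limit $\beta\to\infty$ of \eqref{eq:CS} with $N$ particles and $r$ colours. The second is \emph{one-step nesting}: if sites of colour $0$ are regarded as empty, the $M$ occupied sites behave, in certain states, like particles of \eqref{eq:CS} with $r-1$ colours at $\beta^\star=1$. We call the latter the \emph{reduced model}.

The \textbf{goal} of this paper is to show that one-step nesting accounts for the whole Hilbert space, both for \eqref{eq:HS} and for its partially isotropic deformation \cite{Ugl95,Lam18}.

\medskip
\textbf{Background.} The eigenspaces of the commuting hamiltonians of the chain are Yangian multiplets, labelled by subsets $\mu\subset\{1,\dots,N-1\}$ called motifs. For $r=2$ the highest-weight vector of a multiplet is a squared Vandermonde polynomial times a Jack polynomial \cite{Hal91,BGHP93}. Bernard, Gaudin, Haldane and Pasquier proposed that for general $r$ it comes from the reduced model, and Lamers and Serban proved this \cite{LS22}. For the deformed chain the analogous result is known for $r=2$ \cite{LPS22}. These derivations need the wave function to be a polynomial of degree less than $N$ in each variable, divisible by a (deformed) Vandermonde polynomial. This excludes most descendants, as discussed in \S3.2.3 of \cite{LS22}. For $r=2$, for instance, the number of highest-weight vectors is a Fibonacci number, while there are $2^N$ states.

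Descendants have been approached by other means. Uglov \cite{Ugl95} expressed the multiplets of the deformed spin-1/2 chain through frozen nonsymmetric Macdonald polynomials in $N$ variables, whose values were left undetermined. Takemura and Uglov \cite{TU97} constructed the Gelfand--Tsetlin basis of the unfrozen model \eqref{eq:CS} and computed its norms. For the isotropic spin-1/2 chain there is a construction from conformal blocks \cite{HSTN15}, and one from the algebraic Bethe ansatz with the $N$-site monodromy matrix \cite{FLLS23}. Jiang, Lamers and Miao \cite{JLM26} recently used the latter to obtain norms and overlaps.

\medskip
\textbf{In this paper} we obtain every state from the reduced model. For the isotropic chain the recipe has three steps.
\begin{enumerate}
\item Choose any word $a=(a_0,\dots,a_{N-1})$ in the colours, and read $a_k$ as the colour of the momentum~$k$. Its motif is $\mu=\{k\geqslant1: a_k>a_{k-1}\}$. List the momenta of nonzero colour as $\lambda=(\lambda_1,\dots,\lambda_M)$, by decreasing colour and increasingly within each colour. Write $i\sim j$ if $\lambda_i$ and $\lambda_j$ have the same colour.
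\item Let $s_{ij}$ exchange $z_i$ and $z_j$, and take the Dunkl operators at $\beta^\star=1$,
\begin{equation}\label{eq:dstar}
 d_i^\star=z_i\,\partial_{z_i}+\sum_{j<i}\frac{z_i}{z_i-z_j}\,s_{ij}+\sum_{j>i}\frac{z_j}{z_i-z_j}\,s_{ij}\,,\qquad 1\leqslant i\leqslant M\,.
\end{equation}
Treating the $\lambda_m$ as indeterminates, expand
\begin{equation}\label{eq:recipe}
 \prod_{\substack{i<j\\ i\sim j}}(d_i^\star-d_j^\star-1)\prod_{\substack{i<j\\ i\not\sim j}}(d_i^\star-\lambda_j)\ \det\bigl(z_i^{\lambda_j}\bigr)=\sum_{\nu}f_\nu(z)\,z_1^{\nu_1}\cdots z_M^{\nu_M}\,.
\end{equation}
Here $\nu$ runs over the rearrangements of $\lambda$, and the $f_\nu$ are rational functions.
\item In the plane waves $z_1^{\nu_1}\cdots z_M^{\nu_M}$, but not in the coefficients $f_\nu$, replace every momentum outside $\mu$ by zero. Then put $z_m=\mathrm e^{2\pi\mathrm i\,n_m/N}$. The result is the amplitude for finding colour $a_{\lambda_m}$ at site $n_m$ for $m=1,\dots,M$.
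\end{enumerate}
We prove that \emph{these $r^N$ vectors form an orthogonal eigenbasis of \eqref{eq:HS}, with energies $\frac12\sum_{k\in\mu}k\,(N-k)$ and squared norms}
\begin{equation}\label{eq:norm_iso}
 \prod_{m=1}^M n(\lambda_m)\prod_{i<j}(\lambda_j-\lambda_i+\delta_{i\sim j})\ \sideset{}{'}\prod_{i<j}(\lambda_j-\lambda_i-1)\,,\qquad
 n(k)=\begin{cases}N& k\in\mu\cup\{0\}\,,\\ k\,(N-k)&\text{else}\,.\end{cases}
\end{equation}
Here $\delta_{i\sim j}$ is $1$ if $i\sim j$ and $0$ otherwise, and a prime on a product means that vanishing factors are omitted. The Theorem in \S\ref{sec:theorem} gives the same result for the deformed chain. For highest-weight vectors nothing is replaced in step~3, and we recover the results of \cite{LS22} and \cite{LPS22}. As far as we know, for the deformed chain with $r>2$ even this special case is new.

Several ideas are borrowed. The reduction of frozen Cherednik operators to $M$ variables, on polynomials of low degree, is due to \cite{BGHP93,LPS22}. We extend it to singular plane-wave sums, where a boundary term appears, and show that this term vanishes on the vectors that we need. Using singular Calogero--Sutherland eigenfunctions with altered exponents is the idea behind Inozemtsev's ansatz for his elliptic chain \cite{Ino95}. Klabbers and Lamers \cite{KL22} found that its two-magnon bound states turn into Yangian descendants. Terminating plane-wave expansions at integer coupling are the Baker--Akhiezer functions of \cite{CV90,Cha02}. Labelling the spectrum by words goes back to \cite{KKN97,BBH10}.

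\medskip
The \textbf{outline} is as follows. Section~\ref{sec:reduced} constructs the eigenfunctions of the reduced model. Section~\ref{sec:chain} turns them into an eigenbasis of the chain when all $M$ particles have different colours, and computes energies and norms. Section~\ref{sec:rank} deduces the result for arbitrary colours. Appendix~\ref{sec:app} treats the scalar product.

\section{The reduced model}\label{sec:reduced}

We work with the deformed models throughout. The deformation parameter is $t>0$, the square of the anisotropy parameter of \cite{LPS22} or of its inverse. We assume $t\neq1$ and take the isotropic limit $t\to1$ at the very end. Put $[k]\equiv(t^k-1)/(t-1)$ and $[n]!\equiv[1]\cdots[n]$.

\subsection{Formalism: nonsymmetric theory}

With $s_i\equiv s_{i,i+1}$ define
\begin{equation}
 \theta_{ij}\equiv\frac{z_i-t\,z_j}{z_i-z_j}\,,\qquad T_i\equiv t+\theta_{i,i+1}\,(s_i-1)\,,\qquad T_i'\equiv t\,T_i^{-1}=1+\theta_{i,i+1}\,(s_i-1)\,.
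\end{equation}
The $T_i$ generate the Hecke algebra, with $(T_i-t)(T_i+1)=0$. We write $T_w$ for the product along a reduced word of a permutation $w$, of length $\ell(w)$. The Cherednik operators in $N$ variables are
\begin{equation}\label{eq:Y}
 Y_i\equiv T_i'\cdots T_{N-1}'\,\rho\;T_1\cdots T_{i-1}\,,\qquad (\rho f)(z)\equiv f(q\,z_N,z_1,\dots,z_{N-1})\,.
\end{equation}
Their symmetric polynomials are the hamiltonians of the spin-Ruijsenaars model, which deforms \eqref{eq:CS} with $t=q^{-\beta}$. We use the following standard facts \cite{BF97,Mac03,Che05}. Note that Macdonald's parameter is our $1/t$.
\begin{itemize}
\item The $Y_i$ commute, $T_i\,Y_i\,T_i=t\,Y_{i+1}$, and for any polynomial $g$
\begin{equation}\label{eq:Bernstein}
 T_i\,g(Y)=(s_ig)(Y)\,T_i+(1-t)\,Y_{i+1}\,\frac{g(Y)-(s_ig)(Y)}{Y_i-Y_{i+1}}\,.
\end{equation}
\item Order monomials $z^\eta$ of equal degree by dominance of the sorted exponents $\eta^+$, and by dominance of $\eta$ itself if these agree. Then
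\begin{equation}\label{eq:triang}
 Y_i\,z^\eta=q^{\eta_i}\,t^{\,l_i(\eta)}z^\eta+\text{lower}\,,\qquad l_i(\eta)\equiv\#\{j<i:\eta_j\geqslant\eta_i\}+\#\{j>i:\eta_j>\eta_i\}\,.
\end{equation}
The joint eigenfunctions $E_\eta=z^\eta+\text{lower}$ are the nonsymmetric Macdonald polynomials.
\item Let $\Delta\equiv\prod_{i<j}(z_i-z_j)$, and let $\Gamma_{q,I}$ multiply the $z_i$ with $i\in I$ by $q$. On symmetric functions the elementary symmetric polynomials $e_n(Y)$ act as Macdonald operators,
\begin{equation}\label{eq:Mac}
 t^{\,n(1-N)}\,e_n(Y)=\sum_{\#I=n}\frac{\Gamma_{1/t,I}(\Delta)}{\Delta}\;\Gamma_{q,I}\,.
\end{equation}
\item In any number $n$ of variables,
\begin{equation}\label{eq:symm}
 \sum_{w\in S_n}T_w\,f=\sum_{w\in S_n}w\Bigl(f\prod_{i<j}\theta_{ji}\Bigr)\,,\qquad \sum_{w\in S_n}w\Bigl(\,\prod_{i<j}\theta_{ij}\Bigr)=[n]!\,.
\end{equation}
\end{itemize}

\subsection{Eigenfunctions at $\beta^\star=1$}

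Now take $M$ variables and set
\begin{equation}\label{eq:Ystar}
 Y_i^\star\equiv T_i'\cdots T_{M-1}'\,\rho^\star\,T_1\cdots T_{i-1}\,,\qquad
 (\rho^\star f)(z)\equiv t^{1-M}\Bigl(\,\prod_{l<M}\theta_{lM}\Bigr)f(t\,z_M,z_1,\dots,z_{M-1})\,.
\end{equation}
With $\Delta_t\equiv\prod_{i<j}(z_i-t\,z_j)$ one checks directly that
\begin{equation}\label{eq:gauge}
 \Delta_t^{-1}\,T_i\,\Delta_t=-t\,\bigl[T_i\bigr]_{t\mapsto1/t}\,,\qquad \Delta_t^{-1}\,\rho^\star\,\Delta_t=(-1)^{M-1}\bigl[\rho\bigr]_{N=M,\,q=t}\,.
\end{equation}
So $\Delta_t^{-1}\,Y_i^\star\,\Delta_t$ equals $t^{M-1}$ times \eqref{eq:Y} with $(N,q,t)$ replaced by $(M,t,1/t)$. This is the point $\beta^\star=1$. The sign in \eqref{eq:gauge} turns symmetric functions into Hecke-antisymmetric ones, which makes the reduced model fermionic. As $t\to1$ the operators $(Y_i^\star-1)/(t-1)$ tend to \eqref{eq:dstar}.

Let $\lambda$ be an $M$-tuple of distinct real numbers. A \emph{plane-wave sum} is a formal expression $f=\sum_\nu f_\nu(z)\,z^\nu$, where $\nu$ runs over the rearrangements of $\lambda$ and the $f_\nu$ are rational functions. Permutations and rescalings of the variables act term by term. We always keep the $M!$ terms apart, even when the $\lambda_m$ are integers. The starting point is the free-fermion wave function
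\begin{equation}
 \Omega_\lambda\equiv\Theta_M\,\det\bigl(z_i^{\lambda_j}\bigr)\,,\qquad \Theta_M\equiv\prod_{i<j}^M\theta_{ij}=\Delta_t/\Delta\,.
\end{equation}
The function $\Omega_\lambda/\Delta_t=\det(z_i^{\lambda_j})/\Delta$ is symmetric, and at $\beta^\star=1$ the right-hand side of \eqref{eq:Mac} is $\Delta^{-1}\sum_I\Gamma_{t,I}\,\Delta$. Hence
\begin{equation}\label{eq:Omega}
 T_i\,\Omega_\lambda=-\Omega_\lambda\,,\qquad e_n(Y^\star)\,\Omega_\lambda=e_n(t^{\lambda_1},\dots,t^{\lambda_M})\,\Omega_\lambda\,.
\end{equation}
Thus $\Es_\lambda\equiv\mathbb C[Y_1^\star,\dots,Y_M^\star]\,\Omega_\lambda$ consists of eigenfunctions of the reduced model with momenta $\lambda$. By \eqref{eq:Bernstein},
\begin{equation}\label{eq:Tg}
 (T_i+1)\,g(Y^\star)\,\Omega_\lambda=\frac{Y_i^\star-t\,Y_{i+1}^\star}{Y_i^\star-Y_{i+1}^\star}\,(g-s_ig)(Y^\star)\,\Omega_\lambda\,,
\end{equation}
so $\Es_\lambda$ is preserved by the $T_i$, and therefore by $\rho^\star$.

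By \eqref{eq:Omega} the vector $g(Y^\star)\,\Omega_\lambda$ depends only on the values of $g$ at the $M!$ points $(t^{\nu_1},\dots,t^{\nu_M})$. The polynomial $\prod_{i<j}(Y_i-t^{\lambda_j})$ vanishes at all of them except $\nu=\lambda$. Consequently
\begin{equation}\label{eq:F}
 F_\lambda\equiv\prod_{i<j}^M\frac{Y_i^\star-t^{\lambda_j}}{t-1}\ \Omega_\lambda
 \qquad\text{obeys}\qquad Y_i^\star\,F_\lambda=t^{\lambda_i}F_\lambda\,,\quad
 \sum_\nu F_\nu=\prod_{i<j}\bigl([\lambda_i]-[\lambda_j]\bigr)\,\Omega_\lambda\,,
\end{equation}
where we used that the last expression is symmetric in $\lambda$. Equation \eqref{eq:Tg} becomes the seminormal action (cf.~\cite{Ram03})
\begin{equation}\label{eq:exchange}
 (T_i+1)\,F_\lambda=\gamma(\lambda_i,\lambda_{i+1})\,F_\lambda-\gamma(\lambda_{i+1},\lambda_i)\,F_{s_i\lambda}\,,\qquad \gamma(k,l)\equiv\frac{[k]-[l+1]}{[k]-[l]}\,.
\end{equation}
Note that $\gamma(k,l)+\gamma(l,k)=1+t$, and that $\gamma(k,l)=0$ only for $k=l+1$.

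\subsection{Poles and asymptotics}\label{sec:poles}

\textbf{Poles.} \emph{Let $f\in\Es_\lambda$ and $i<j$, and let $\nu'$ be $\nu$ with $\nu_i,\nu_j$ exchanged. Then}
\begin{enumerate}
\item[(a)] \emph{$p_\nu\equiv\Delta\,f_\nu$ is a polynomial of degree at most $M-1$ in each variable;}
\item[(b)] \emph{$p_\nu+p_{\nu'}=0$ at $z_i=z_j$;}
\item[(c)] \emph{$t^{\nu_i}p_\nu+t^{\nu_j}p_{\nu'}=0$ at $z_i=t\,z_j$.}
\end{enumerate}
To prove this, let $f$ be a word in the $T_i$ and $\rho^\star$ applied to $\Omega_\lambda$. Its coefficients are polynomial in the $t^{\lambda_m}$, so we may assume that no two $\lambda_m$ differ by an integer. The function $\Omega_\lambda/\Delta_t$ is real analytic on $\mathbb R_{>0}^M$, and the operators \eqref{eq:gauge} preserve this property. So $\Delta f$ vanishes on $z_i=z_j$ and on $z_i=t\,z_j$. On either hyperplane, plane waves from different pairs $\{\nu,\nu'\}$ are linearly independent over the rational functions. Therefore (a) implies (b) and (c).

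We get (a) by induction on the length of the word. It holds for $\Omega_\lambda$. The operator $\rho^\star$ replaces each $p_\nu$ by a multiple of $p_\nu(t\,z_M,z_1,\dots,z_{M-1})$. The numerators of $T_if$ are $t\,p_\nu-\theta_{i,i+1}\,(p_\nu+s_i\,p_{s_i\nu})$, and by (b) the bracket is divisible by $z_i-z_{i+1}$. In both cases (a) is preserved.

\medskip
\textbf{Asymptotics.} Let $k$ be an entry of $\lambda$. Define $A_k^{(i)}f$ as follows: keep the terms with $\nu_i=k$, delete the factor $z_i^k$, send $z_i\to\infty$ in the coefficients, and renumber the remaining variables. Define $B_k^{(i)}f$ likewise with $z_i\to0$. The limits exist by (a). Since $\theta_{ij}\to1$ as $z_j/z_i\to0$ and $\theta_{ij}\to t$ as $z_j/z_i\to\infty$, we have
\begin{equation}\label{eq:AB0}
\begin{aligned}
 A_k^{(i)}\,T_i'&=A_k^{(i+1)}\,, & A_k^{(2)}\,T_1&=t\,A_k^{(1)}\,, & B_k^{(M)}\,T_{M-1}'&=B_k^{(M-1)}\,,\\
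 A_k^{(M)}\rho^\star&=t^k A_k^{(1)}\,,\qquad & A_k^{(1)}\rho^\star&=t^{-1}\rho^\star A_k^{(2)}\,,\qquad & B_k^{(M-1)}\rho^\star&=\rho^\star B_k^{(M)}\,.
\end{aligned}
\end{equation}
Operators standing to the left of $A$ or $B$ act on $M-1$ variables. For $A_k\equiv A_k^{(1)}$ and $B_k\equiv B_k^{(M)}$ this gives
\begin{equation}\label{eq:AB}
 A_k\,Y_1^\star=t^kA_k\,,\qquad A_k\,Y_{i+1}^\star=Y_i^\star A_k\,,\qquad B_k\,Y_i^\star=Y_i^\star B_k\qquad(i<M)\,.
\end{equation}
Both $A_k$ and $B_k$ send $\Omega_\lambda$ to $\pm\Omega_{\lambda\setminus k}$. Writing $\lambda'\equiv(\lambda_1,\dots,\lambda_{M-1})$, we conclude that
\begin{equation}\label{eq:ABF}
 A_k\,F_\lambda=0\quad\text{if }k\neq\lambda_1\,,\qquad\quad B_k\,F_\lambda=\delta_{k,\lambda_M}\prod_{i<M}\bigl([\lambda_i]-[\lambda_M]\bigr)\,F_{\lambda'}\,.
\end{equation}
The first statement follows by comparing eigenvalues of $Y_1^\star$. For the second, the factors with $j=M$ in \eqref{eq:F} form a symmetric polynomial in $Y_1^\star,\dots,Y_{M-1}^\star$, whose value on $\Omega_{\lambda\setminus k}$ is given by \eqref{eq:Omega}.

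\subsection{Warm-up: two particles}

For $M=2$ the definition \eqref{eq:F} gives
\begin{equation}
 F_{(k,l)}=\Bigl([k]-[l]-\frac{t^k z_2}{z_1-z_2}\Bigr)\,z_1^k\,z_2^l+\frac{t^k z_2}{z_1-z_2}\;z_1^l\,z_2^k\,.
\end{equation}
For nonnegative integer momenta the two terms add up to a polynomial. When $l=k+1$ this polynomial is zero, so the polynomial ansatz produces no state. If we first replace the exponent $l$ by $0$, however, we get $-t^k\,(z_1^{k+1}-z_2^{k+1})/(z_1-z_2)$. We will see that this is a descendant of the magnon $z_1^k$.

\section{Haldane--Shastry spin chain}\label{sec:chain}

\subsection{Freezing}

Let $Z$ be the set of all $N!$ orderings $(z_1,\dots,z_N)$ of the $N$th roots of unity, with base point $z^0\equiv(\omega,\dots,\omega^N)$, $\omega\equiv\mathrm e^{2\pi\mathrm i/N}$. Let $\Hs_M$ be the space of functions on $Z$ that depend only on $z_1,\dots,z_M$. These are the functions symmetric in $z_{M+1},\dots,z_N$, and $\dim\Hs_M=N!/(N-M)!$. On $Z$ we have
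\begin{equation}\label{eq:shell}
 \prod_{j=1}^N\frac{y-t\,z_j}{y-z_j}=\frac{y^N-t^N}{y^N-1}\,,\qquad \overline{\theta_{ij}}=\theta_{ji}\,,\qquad \prod_{j(\neq i)}^N\theta_{ij}=\prod_{j(\neq i)}^N\theta_{ji}=\frac{[N]}{N}\,.
\end{equation}

The $T_i$ and the frozen operators $Y_i^\circ\equiv Y_i|_{q=1}$ act on $\Hs_N$. We recall the definition of the deformed chain from \cite[\S0.1]{Ugl95}, see also \cite{LPS22}. Symmetric polynomials in the $Y_i^\circ$ act by scalars, even before restricting to $Z$, so the hamiltonians come from the next order in $q-1$:
\begin{equation}\label{eq:Hn}
 H_n\equiv\frac1{1-t^n}\Biggl(\frac1n\,\partial_q\big|_{q=1}\sum_{i=1}^NY_i^{\,n}-\frac{1-t^{nN}}{N\,(1-t^n)}\sum_{i=1}^Nz_i\,\partial_{z_i}\Biggr)\,,\qquad n\in\mathbb Z\setminus\{0\}\,.
\end{equation}
The derivatives in $z$ cancel on $Z$, so the $H_n$ act on $\Hs_N$. They commute with each other and with all $T_i$ and $Y_i^\circ$. These facts do not involve the spins.

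Now fix the numbers $M_b$ of sites of colour $b$, and put $M\equiv N-M_0$. Let $\psi\in\Hs_M$ be invariant under $S_{M_{r-1}}\times\dots\times S_{M_1}$. It determines the spin-chain vector
\begin{equation}\label{eq:vector}
 \ket{\psi}\equiv\sum_w t^{-\ell(w)/2}\,(T_w\psi)(z^0)\ P_w\,\ket{(r-1)^{M_{r-1}}\cdots1^{M_1}\,0^{M_0}}\,,
\end{equation}
where $w$ runs over the shortest representatives of $S_N/(S_{M_{r-1}}\times\dots\times S_{M_0})$. The hamiltonians of the chain act by $H_n\ket{\psi}=\ket{H_n\psi}$. Up to normalisation $H_{\pm1}$ are the chiral hamiltonians of \cite{Ugl95,Lam18,LPS22}. As $t\to1$ they tend to \eqref{eq:HS}, and $\psi$ becomes the ordinary wave function.

The usual scalar product of the vectors \eqref{eq:vector} is
\begin{equation}\label{eq:product}
 \langle\phi\,|\,\psi\rangle=\frac{\langle\phi,\psi\rangle}{\prod_{b=0}^{r-1}[M_b]!}\,,\qquad \langle f,g\rangle\equiv\sum_{w\in S_N}t^{-\ell(w)}\,\overline{(T_wf)(z^0)}\;(T_wg)(z^0)\,.
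\end{equation}
We show in Appendix~\ref{sec:app} that $\langle\,\cdot\,,\cdot\,\rangle$ is positive definite on $\Hs_N$ and that all $T_i$ and $Y_i^\circ$ are self-adjoint. In particular, by comparing dimensions, $\psi\mapsto\ket\psi$ is a bijection onto the weight space. In the rest of this section we diagonalise $Y_1^\circ,\dots,Y_M^\circ$ on all of $\Hs_M$.

\subsection{Connection to the reduced model}\label{sec:connection}

For $i\leqslant M$ we can write
\begin{equation}\label{eq:Ycirc}
 Y_i^\circ=T_i'\cdots T_{M-1}'\,\rho_M\,T_1\cdots T_{i-1}\,,\qquad \rho_M\equiv T_M'\cdots T_{N-1}'\,\rho|_{q=1}\,.
\end{equation}
We have to compare $\rho_M$ with $\rho^\star$. Put $z'\equiv(z_1,\dots,z_{M-1})$. For $\psi\in\Hs_M$ we have $\rho\,\psi=\psi(z_N,z')$. At fixed $z'$, interpolate this by a polynomial in $z_N$ and represent it by Cauchy's formula. The identity
\[
 T_j'\,\frac1{y-z_{j+1}}=\frac1{y-z_j}\;\frac{y-t\,z_{j+1}}{y-z_{j+1}}
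\]
shows that $\rho_M\psi$ is the sum of the residues of $\psi(y,z')\,(y-z_M)^{-1}\prod_{j>M}(y-t\,z_j)/(y-z_j)$. By \eqref{eq:shell} this is
\begin{equation}\label{eq:hop}
 \rho_M\,\psi=\frac{1-t^N}{N}\sum_{x}\frac{x}{x-t\,z_M}\prod_{l<M}\frac{x-z_l}{x-t\,z_l}\ \psi(x,z')\,.
\end{equation}
Here and below $x$ runs over the $N$th roots of unity not occurring in $z'$. In particular $Y_1^\circ,\dots,Y_M^\circ$ preserve $\Hs_M$.

Next we formalise step~3 of the recipe. Let $\mu\subset\{1,\dots,N-1\}$ be a set of entries of $\lambda$. For any entry $k$ put $\hat k\equiv k$ if $k\in\mu$ and $\hat k\equiv0$ otherwise. The \emph{evaluation} is
\begin{equation}
 \ev_\mu\colon\Es_\lambda\longrightarrow\Hs_M\,,\qquad \sum_\nu f_\nu(z)\,z^\nu\longmapsto\sum_\nu f_\nu(z)\,z_1^{\hat\nu_1}\cdots z_M^{\hat\nu_M}\Big|_Z\,.
\end{equation}
It is well defined by (a), and commutes with $T_1,\dots,T_{M-1}$.

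\medskip
\textbf{Key identity.} \emph{For all $f\in\Es_\lambda$,}
\begin{equation}\label{eq:key}
 \rho_M\,\ev_\mu f=\ev_\mu\,\rho^\star f+\sum_{k\in\lambda\setminus\mu}(1-t^k)\,\ev_\mu\,A_kf\,.
\end{equation}
For the proof introduce the kernels
\begin{equation}
 K_k(y)\equiv\frac{(1-t^N)\,y^{\hat k}}{y^N-1}+t^{\hat k}-t^k\,.
\end{equation}
If $\zeta^N=1$ then $K_k$ has residue $(1-t^N)\,\zeta^{\hat k+1}/N$ at $y=\zeta$, and $K_k(t\,\zeta)=-t^k\,\zeta^{\hat k}$. So the residues contain only the replaced momentum $\hat k$, whereas the values at $t\,\zeta$ retain the original momentum~$k$. Fix a point of $Z$ and consider the rational function
\begin{equation}
 G(y)\equiv\prod_{l<M}\frac{y-z_l}{y-t\,z_l}\ \sum_\nu K_{\nu_1}(y)\,f_\nu(y,z')\,z_1^{\hat\nu_2}\cdots z_{M-1}^{\hat\nu_M}\,.
\end{equation}
By (a) it is finite at infinity and has at most simple poles, at the roots of unity and at the $t\,z_l$ with $l<M$. Pair each $\nu$ with the tuple in which $\nu_1$ and $\nu_{l+1}$ are exchanged. The residues of the two terms cancel at $y=z_l$ by (b), and at $y=t\,z_l$ by (c). The remaining poles are the points $x$, with residues
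\[
 R_x=\frac{1-t^N}{N}\,x\prod_{l<M}\frac{x-z_l}{x-t\,z_l}\ (\ev_\mu f)(x,z')\,.
\]
Hence $G(y)=G(\infty)+\sum_xR_x/(y-x)$, and \eqref{eq:hop} says that $\rho_M\,\ev_\mu f=G(\infty)-G(t\,z_M)$. Comparison with \eqref{eq:Ystar} gives $-G(t\,z_M)=\ev_\mu\,\rho^\star f$. Finally $K_k(\infty)=t^{\hat k}-t^k$, so $G(\infty)$ is the sum in \eqref{eq:key}.

\subsection{Eigenbasis including descendants}\label{sec:basis}

From now on let $\lambda$ consist of $M$ distinct integers from $\{0,\dots,N-1\}$. Define
\begin{equation}
 \mu(\lambda)\equiv\bigl\{\lambda_m:\lambda_m\neq0\ \text{and}\ \lambda_m-1\notin\{\lambda_1,\dots,\lambda_{m-1}\}\bigr\}\,,\qquad \Psi_\lambda\equiv\ev_{\mu(\lambda)}F_\lambda\,.
\end{equation}
We will show that \emph{the $\Psi_\lambda$ form an orthogonal basis of $\Hs_M$, with}
\begin{equation}\label{eq:eigen}
 Y_i^\circ\,\Psi_\lambda=t^{\lambda_i}\,\Psi_\lambda\,,\qquad1\leqslant i\leqslant M\,.
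\end{equation}

\textbf{The boundary term vanishes.} Put $\mu=\mu(\lambda)$. Let $\Es'\subset\Es_\lambda$ be spanned by the $F_\nu$ for those rearrangements $\nu$ in which $k-1$ precedes $k$ for every nonzero $k\in\lambda\setminus\mu$. It contains $F_\lambda$. By \eqref{eq:exchange} it is preserved by the $T_i$, because the term that would put $k$ in front of $k-1$ has coefficient $\gamma(k,k-1)=0$. No such $\nu$ starts with a nonzero $k\in\lambda\setminus\mu$, so \eqref{eq:ABF} gives
\begin{equation}\label{eq:Avanish}
 A_k\,\Es'=0\qquad\text{for all nonzero }k\in\lambda\setminus\mu\,.
\end{equation}
For $k=0$ the factor $1-t^k$ in \eqref{eq:key} vanishes. Thus $\rho_M\,\ev_\mu=\ev_\mu\,\rho^\star$ on $\Es'$, whence
\begin{equation}\label{eq:intertwine}
 Y_i^\circ\,\ev_\mu=\ev_\mu\,Y_i^\star\qquad\text{on }\Es'\,.
\end{equation}
This proves \eqref{eq:eigen}. If we instead let $\mu$ consist of all nonzero entries of $\lambda$, then $\ev_\mu$ is plain restriction to $Z$ and \eqref{eq:intertwine} holds on all of $\Es_\lambda$.

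\medskip
\textbf{Removing a particle.} Let $S^+$ be $[N-M+1]$ times the orthogonal projection $\Hs_M\to\Hs_{M-1}$. This projection is the normalised Hecke symmetriser in $z_M,\dots,z_N$. By \eqref{eq:symm} and \eqref{eq:shell},
\begin{equation}
 S^+\psi=\frac{[N]}{N}\sum_x\,\prod_{l<M}\frac{x-z_l}{t\,x-z_l}\ \psi(z',x)\,.
\end{equation}
Suppose that $\lambda_M\notin\mu$, so that $\mu(\lambda')=\mu$. We claim that
\begin{equation}\label{eq:raise}
 S^+\,\Psi_\lambda=[N-\lambda_M]\prod_{i<M}\bigl([\lambda_i]-[\lambda_M]\bigr)\ \Psi_{\lambda'}\,.
\end{equation}
Let $\widetilde K_k$ be $K_k$ with $t$ replaced by $1/t$, and for $f=F_\lambda$ put
\[
 \widetilde G(y)\equiv\prod_{l<M}\frac{y-z_l}{t\,y-z_l}\ \sum_\nu\widetilde K_{\nu_M}(y)\,f_\nu(z',y)\,z_1^{\hat\nu_1}\cdots z_{M-1}^{\hat\nu_{M-1}}\,.
\]
As before the poles at $y=z_l$ cancel by (b). Those at $y=z_l/t$ cancel by (c), since $\widetilde K_k(z_l/t)=-t^{-k}z_l^{\hat k}$. Partial fractions then give $\widetilde G(\infty)-\widetilde G(0)=(t-1)\,t^{-N}S^+\Psi_\lambda$. Now $\widetilde G(\infty)=0$ by \eqref{eq:Avanish}, because $A_k^{(M)}=A_k\,T_1'\cdots T_{M-1}'$. Further, $\widetilde K_k(0)$ is $0$ for $k\in\mu$ and $t^{-N}-t^{-k}$ otherwise. So \eqref{eq:raise} follows from the second part of \eqref{eq:ABF}.

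\medskip
\textbf{No $\Psi_\lambda$ vanishes.} Call the exchange of $\lambda_i$ and $\lambda_{i+1}$ \emph{admissible} if $|\lambda_i-\lambda_{i+1}|\neq1$. It does not change the motif, so \eqref{eq:exchange} gives
\begin{equation}\label{eq:exchangePsi}
 (T_i+1)\,\Psi_\lambda=\gamma(\lambda_i,\lambda_{i+1})\,\Psi_\lambda-\gamma(\lambda_{i+1},\lambda_i)\,\Psi_{s_i\lambda}
\end{equation}
with nonzero coefficients. Hence $\Psi_\lambda=0$ if and only if $\Psi_{s_i\lambda}=0$. We use induction on $M$, starting from $\Psi_\varnothing=1$, and distinguish two cases.

\emph{Case 1: some entry of $\lambda$ lies outside $\mu$.} Let $k$ be the largest such entry. Then $k-1$ does not occur after $k$, since $k\notin\mu$. Neither does $k+1$, by maximality. So admissible exchanges move $k$ to the last position, and \eqref{eq:raise} shows that $\Psi_\lambda\neq0$.

\emph{Case 2: all entries lie in $\mu$.} Then admissible exchanges sort $\lambda$ decreasingly. From there any rearrangement is reached by exchanging decreasing neighbours, and for these the coefficient of $F_{s_i\lambda}$ in \eqref{eq:exchange} is nonzero. So $\Psi_\lambda=0$ would force $\ev_\mu F_\nu=0$ for all $\nu$, and hence $\Omega_\lambda|_Z=0$ by \eqref{eq:F}. This is impossible, since $\Theta_M$ has no zeros on $Z$ and the $z^{\lambda_m}$ are linearly independent on the roots of unity.

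We now have $N!/(N-M)!=\dim\Hs_M$ nonzero joint eigenvectors of self-adjoint operators, with distinct eigenvalues. They form an orthogonal basis, as claimed.

\medskip
\textbf{Symmetric combinations.} The following will be used repeatedly. \emph{Let $\psi\neq0$ be a linear combination of the $\Psi_\nu$, where $\nu$ rearranges $\lambda$ within an interval $J$ of $n$ positions. If $T_i\psi=t\,\psi$ whenever $i,i+1\in J$, then the term with $\Psi_\nu$ carries the fraction}
\begin{equation}\label{eq:fraction}
 \frac1{[n]!}\prod_{i<j\ \text{in}\ J}\gamma(\nu_i,\nu_j)
\end{equation}
\emph{of $\langle\psi,\psi\rangle$. If instead $T_i\psi=-\psi$, the same holds with $\gamma(\nu_j,\nu_i)$. For several disjoint intervals the fractions multiply.}

To see this put $(k,l)=(\nu_i,\nu_{i+1})$. By \eqref{eq:exchange}, \eqref{eq:intertwine} and the simplicity of the spectrum, $T_i$ preserves the plane spanned by $\Psi_\nu$ and $\Psi_{s_i\nu}$. On this plane the orthogonal projector $(T_i+1)/(t+1)$ has diagonal entries $\gamma(k,l)/(t+1)$ and $\gamma(l,k)/(t+1)$. They add up to one, so the projector has rank one, and they are the squared components of a unit vector in its image. For the kernel they are interchanged. In the symmetric case the fractions of $\nu$ and $s_i\nu$ are therefore in the ratio $\gamma(k,l):\gamma(l,k)$. Since $\gamma(k,l)\neq0$ for $k<l$, these ratios determine all fractions from that of the increasing arrangement. The normalisation is the second identity in \eqref{eq:symm}. In the antisymmetric case one starts from the decreasing arrangement.

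For $|k-l|=1$ the diagonal entries are $0$ and $1$, so the projector is diagonal. Hence the $T_i$ never mix different motifs.

\subsection{Energies, and what survives freezing}

We claim that
\begin{equation}\label{eq:energy}
 H_n\,\Psi_\lambda=\sum_{k\in\mu(\lambda)}\varepsilon(k;t^n)\ \Psi_\lambda\,,\qquad \varepsilon(k;t)\equiv\frac1{1-t}\Bigl([k]-\frac kN\,[N]\Bigr)\,.
\end{equation}
By convexity $\varepsilon(k;t)>0$ for $0<k<N$, and $\varepsilon(k;t)\to k\,(N-k)/2$ as $t\to1$.

First let $M=N$. We use the descent monomials of \cite{GS84}, cf.~\cite{Gri09}. The exponents $\eta\in\mathbb Z_{\geqslant0}^N$ with $l_i(\eta)=\lambda_i$ for all $i$ are
\[
 \eta_i=\sum_{k=\lambda_i+1}^Nm_k\,,\qquad m_k\geqslant1\ \text{ for }k\in\mu(\lambda)\,,\qquad m_k\geqslant0\ \text{ otherwise}\,.
\]
The descent monomial of $\lambda$ is the one with all $m_k$ minimal. If some $m_k$ is not minimal, let $\eta'$ be obtained by lowering it by one. The highest term of $e_k(z)\,z^{\eta'}$ raises the $k$ largest exponents, with ties resolved to the left, so it is $z^\eta$. But $e_k(z)$ is constant on $Z$. By induction any monomial equals, on $Z$, a combination of descent monomials that have smaller degree or are not higher. The $N!$ descent monomials thus form a basis of $\Hs_N$ in which the $Y_i^\circ$ and $H_n$ remain triangular. By \eqref{eq:triang} and \eqref{eq:Hn} their diagonal entries at $z^\eta$ are $t^{\lambda_i}$ and $\sum_km_k\,\varepsilon(k;t^n)$. As $H_n$ commutes with the $Y_i^\circ$, whose joint spectrum is simple, \eqref{eq:energy} follows.

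For $M<N$, expand $\Psi_\lambda$ in the basis of $\Hs_N$. Only permutations $\nu$ that begin with $\lambda$ occur. By \eqref{eq:fraction} for $J=\{M+1,\dots,N\}$, consecutive integers in the tail of $\nu$ appear in increasing order. So $\mu(\nu)=\mu(\lambda)$ for each term, which proves \eqref{eq:energy} in general.

This also shows what becomes of the unfrozen eigenfunctions, a question raised in \cite{LS22}. The polynomial $E_\eta$ is regular at $q=1$ \cite{HHL08}. By simplicity of the spectrum, \emph{$E_\eta|_{q=1}$ restricts on $Z$ to a multiple of $\Psi_\lambda$ with $\lambda_i=l_i(\eta)$.} If $m_1,\dots,m_{N-1}$ are minimal, the multiple is nonzero by triangularity. Otherwise it is zero, because the eigenvalue of $H_1$ would exceed \eqref{eq:energy}. This selection rule is the nonsymmetric form of the one for multiplets \cite{Ugl95,FLLS23}.

\subsection{Norms}

Put $\Ns_\lambda\equiv\langle\Psi_\lambda,\Psi_\lambda\rangle/[N-M]!$. We will show that
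\begin{equation}\label{eq:N}
 \Ns_\lambda=\prod_{m=1}^Mn(\lambda_m)\prod_{i<j}\bigl([\lambda_j]-[\lambda_i]\bigr)\ \sideset{}{'}\prod_{i<j}\bigl([\lambda_j]-[\lambda_i+1]\bigr)\,,
\end{equation}
where
\begin{equation}\label{eq:n}
 n(k)\equiv\begin{cases}t^{-k}\,[N]&k\in\mu\cup\{0\}\,,\\ [k]\,[N-k]&\text{else}\,.\end{cases}
\end{equation}
For an admissible exchange, \eqref{eq:exchangePsi} and self-adjointness give $\gamma(\lambda_{i+1},\lambda_i)\,\Ns_{s_i\lambda}=\gamma(\lambda_i,\lambda_{i+1})\,\Ns_\lambda$. The right-hand side of \eqref{eq:N} obeys the same relation. So we can follow the induction of \S\ref{sec:basis}.

In Case 2 we need the norm of the free-fermion state, computed in Appendix~\ref{sec:app}:
\begin{equation}\label{eq:OmegaNorm}
 \langle\Omega_\lambda,\Omega_\lambda\rangle=t^{-|\lambda|}\,[N]^M\,[M]!\,[N-M]!\,,\qquad|\lambda|\equiv\sum_m\lambda_m\,.
\end{equation}
By \eqref{eq:F}, $\Psi_\lambda$ is one term in the expansion of the antisymmetric vector $\prod_{i<j}([\lambda_i]-[\lambda_j])\,\Omega_\lambda$. It carries the fraction $\prod_{i<j}\gamma(\lambda_j,\lambda_i)/[M]!$ of the squared norm, which gives \eqref{eq:N}.

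In Case 1 we may assume $k\equiv\lambda_M\notin\mu$. Expand $\Psi_{\lambda'}$ in the basis of $\Hs_N$ and apply \eqref{eq:fraction} with $J=\{M,\dots,N\}$. The terms with $\nu_M=k$ add up to the projection of $\Psi_{\lambda'}$ onto $\Psi_\lambda$. Summing their fractions with \eqref{eq:symm} we get
\[
 \frac{|\langle\Psi_\lambda,\Psi_{\lambda'}\rangle|^2}{\langle\Psi_\lambda,\Psi_\lambda\rangle\,\langle\Psi_{\lambda'},\Psi_{\lambda'}\rangle}=\frac1{[N-M+1]}\prod_{l\notin\lambda}\gamma(k,l)\,,
\]
where $0\leqslant l<N$. The overlap on the left is known from \eqref{eq:raise}, so
\begin{equation}\label{eq:recursion}
 \frac{\Ns_\lambda}{\Ns_{\lambda'}}=[N-k]^2\prod_{i<M}\bigl([k]-[\lambda_i]\bigr)^2\Big/\prod_{l\notin\lambda}\gamma(k,l)\,.
\end{equation}
The product of $\gamma(k,l)$ over all $l\neq k$ telescopes. It equals $[N]$ for $k=0$. For $k>0$, with the vanishing numerator at $l=k-1\in\lambda'$ omitted, it equals $[N-k]/[k]$. Hence \eqref{eq:recursion} is $n(k)\prod_{i<M}([k]-[\lambda_i])\prod'_{i<M}([k]-[\lambda_i+1])$. This completes the proof of \eqref{eq:N}.

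\section{Arbitrary rank}\label{sec:rank}

\subsection{Complete one-step nesting}\label{sec:theorem}

Let $a\in\{0,\dots,r-1\}^N$ be a word with $M_b$ letters equal to $b$. Define $\mu$, $\lambda$ and $\sim$ as in step~1 of the introduction, and note that $\mu=\mu(\lambda)$. Put
\begin{equation}\label{eq:Phi}
 \Phi_a\equiv\prod_{\substack{i<j\\ i\sim j}}\frac{Y_i^\star-t\,Y_j^\star}{t-1}\ \prod_{\substack{i<j\\ i\not\sim j}}\frac{Y_i^\star-t^{\lambda_j}}{t-1}\ \ \Omega_\lambda\,,\qquad\psi_a\equiv\ev_\mu\,\Phi_a\,.
\end{equation}
The first product is a shift operator \cite{Che05} for each colour. If $i\sim i+1$, the polynomial in \eqref{eq:Phi} is $Y_i^\star-t\,Y_{i+1}^\star$ times a polynomial symmetric in these two operators, so $T_i\,\Phi_a=t\,\Phi_a$ by \eqref{eq:Tg}. By \eqref{eq:gauge} and \eqref{eq:Omega}, $\Phi_a/\Delta_t$ is therefore a plane-wave eigenfunction of the fermionic model with $M$ particles, $r-1$ colours and $\beta^\star=1$.

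\medskip
\noindent\textbf{Theorem.} \emph{Let $N,r\geqslant2$ and $t>0$. The $r^N$ vectors $\ket{\psi_a}$ defined by \eqref{eq:vector} and \eqref{eq:Phi} form an orthogonal basis of $(\mathbb C^r)^{\otimes N}$. They obey}
\begin{gather}
 H_n\,\ket{\psi_a}=\sum_{k\in\mu}\varepsilon(k;t^n)\ \ket{\psi_a}\,,\\
 \langle\psi_a\,|\,\psi_a\rangle=\prod_{m=1}^Mn(\lambda_m)\prod_{i<j}\bigl([\lambda_j+\delta_{i\sim j}]-[\lambda_i]\bigr)\ \sideset{}{'}\prod_{i<j}\bigl([\lambda_j]-[\lambda_i+1]\bigr)\,,\label{eq:norm}
\end{gather}
\emph{with $\varepsilon$ from \eqref{eq:energy} and $n(k)$ from \eqref{eq:n}. At $t=1$ the formulas are read as limits, and become \eqref{eq:recipe}--\eqref{eq:norm_iso}.}

\medskip
For the proof let $t\neq1$, and expand $\Omega_\lambda$ using \eqref{eq:F}. The second product in \eqref{eq:Phi} kills $F_\nu$ unless $\nu$ rearranges $\lambda$ within the colours. Thus
\begin{equation}
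 \Phi_a=\sum_{\nu}\pm\prod_{\substack{i<j\\ i\sim j}}\gamma(\nu_i,\nu_j)\ F_\nu\,,
\end{equation}
with the sum over these rearrangements and $\pm$ their sign. The coefficient vanishes if some $k$ precedes $k-1$ within a colour. All remaining $\nu$ have motif $\mu$, so $\psi_a$ is the same combination of the $\Psi_\nu$, and \eqref{eq:energy} gives its eigenvalues. Different words with the same $M_b$ involve disjoint sets of $\nu$, so their vectors are orthogonal.

The coefficient of $\Psi_\lambda$ is $c\equiv\prod_{i<j,\,i\sim j}\gamma(\lambda_i,\lambda_j)>0$. By \eqref{eq:fraction} this term carries the fraction $c/\prod_{b\geqslant1}[M_b]!$ of $\langle\psi_a,\psi_a\rangle$. With \eqref{eq:product} we find $\langle\psi_a\,|\,\psi_a\rangle=c\,\Ns_\lambda$, which is \eqref{eq:norm}. We have $r^N$ nonzero orthogonal vectors, hence a basis. Finally let $t\to1$. Then \eqref{eq:Phi} tends to \eqref{eq:recipe} term by term, $H_1$ tends to \eqref{eq:HS}, and \eqref{eq:norm} tends to the nonzero number \eqref{eq:norm_iso}. This proves the Theorem.

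\medskip
\textbf{Comparison with earlier results.} Among the words with a given motif $\mu$, the highest weight belongs to the one with $a_k=a_{k-1}+1$ for $k\in\mu$ and $a_k=0$ otherwise. For this word $\lambda$ is a rearrangement of $\mu$, so no momentum is replaced. Then $\Omega_\lambda/\Delta_t$ is a Schur polynomial up to sign, and $\psi_a$ is $\Delta_t$ times a polynomial eigenfunction of the reduced model. This is the result of \cite{LS22} for $t=1$, and of \cite{LPS22} for $r=2$. For $r=2$ and $t=1$, the norms of these vectors were found in \cite{JLM26}, in a different normalisation.

For example, $a=(0,1,0,1)$ at $t=1$ gives $\psi_a=-z_1z_2\,(z_1-z_2)^2$. Summing over the six pairs of sites yields the squared norm $4\cdot4+2\cdot16=48$, in agreement with the value $4^2\cdot3\cdot1$ from \eqref{eq:norm_iso}.

\subsection{Two extensions}

\textbf{Continuous families of descendants.} The erased momenta need to be integers only for the sake of orthogonality. \emph{Let $\lambda$ be any tuple of distinct real numbers containing $\mu$, of length $M\leqslant N$. Then all of $\ev_\mu\,\Es_\lambda$ lies in the joint eigenspace $\mathcal M_\mu\subset\Hs_N$ spanned by the $\Psi_\nu$ with motif $\mu$.}

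Indeed, $\mathcal M_\mu$ is preserved by the $T_i$ and $Y_i^\circ$. The vector $\ev_\mu\,\Omega_\lambda$ vanishes if two entries of $\lambda$ lie outside $\mu$. Otherwise it is the free-fermion state with momenta $\mu$ or $\mu\cup\{0\}$, which lies in $\mathcal M_\mu$ by the antisymmetric case of \eqref{eq:fraction}. By \eqref{eq:AB} we have $A_k\,\Es_\lambda\subset\Es_{\lambda\setminus k}$, so by induction on $M$ the boundary term in \eqref{eq:key} lies in $\mathcal M_\mu$. Hence $\ev_\mu f\in\mathcal M_\mu$ implies $\ev_\mu\,Y_i^\star f\in\mathcal M_\mu$, which proves the statement.

\medskip
\textbf{Supersymmetric chains.} Suppose that some of the nonzero colours are odd, so that $T_i\psi=-\psi$ within their blocks. List the momenta of an odd colour decreasingly, put $\mu=\mu(\lambda)$, and omit the pairs of that colour from the first product in \eqref{eq:Phi}. Then $\Phi_a$ lies in $\Es'$ and has the required symmetry by \eqref{eq:Tg}. Each $\ev_\mu F_\nu$ in its expansion is a multiple of $\Psi_\nu$ by \eqref{eq:intertwine}, and by \eqref{eq:fraction} only those with motif $\mu$ contribute. The argument of \S\ref{sec:theorem} again gives an orthogonal eigenbasis labelled by words.

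\appendix
\section{The scalar product}\label{sec:app}

\subsection{Self-adjointness}

We rewrite \eqref{eq:product} as a sum over $Z$. The resulting identity is of the same kind as the orthogonality relation for trigonometric weight functions \cite{RTV15}. In this appendix $q=1$. Let $w_0$ be the longest permutation in $S_N$, of length $L\equiv N(N-1)/2$, and put
\[
 \{f,g\}\equiv\sum_{z\in Z}\overline{\Theta_N(z)}\,f(z)\,g(z)\,,\qquad(\iota f)(z)\equiv\overline{f(z_N,\dots,z_1)}\,,\qquad(f,g)\equiv t^{-L}\,\{\iota\,T_{w_0}f,\,g\}\,.
\]
Since $\overline{\Theta_N}\,\theta_{i,i+1}$ is invariant under $s_i$, the operator $T_i$ is symmetric for $\{\,\cdot\,,\cdot\,\}$. By \eqref{eq:shell}, $\Theta_N$ is invariant under $\rho$, so the transpose of $\rho$ is $\rho^{-1}$. Moreover $\iota\,T_i\,\iota=T_{N-i}$ and $\iota\,\rho\,\iota=\rho^{-1}$. We combine these with
\[
 T_{N-i}\,T_{w_0}=T_{w_0}\,T_i\,,\qquad\rho\,T_1'\cdots T_{N-1}'\,T_{w_0}=T_{w_0}\,Y_1^\circ\,.
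\]
To check the second identity, let $w'$ and $w''$ be the longest permutations of $\{1,\dots,N-1\}$ and $\{2,\dots,N\}$. Then $t^L\,T_{w_0}^{-1}=T_1'\cdots T_{N-1}'\,T_{w'}'=T_{w''}'\,T_1'\cdots T_{N-1}'$, and $T_{w'}'\,\rho=\rho\,T_{w''}'$ because $T_i\,\rho=\rho\,T_{i+1}$.

It follows that $(f,T_ig)=(T_if,g)$ and $(f,Y_1^\circ g)=(Y_1^\circ f,g)$. The other $Y_i^\circ$ inherit this property from $Y_{i+1}^\circ=t^{-1}\,T_i\,Y_i^\circ\,T_i$.

It remains to identify $(f,g)$ with $\langle f,g\rangle$. Let $\delta$ be the indicator function of the reversed base point $(\omega^N,\dots,\omega)$, and put $e\equiv t^L\,\Theta_N(z^0)^{-1}\,T_{w_0}^{-1}\,\delta$. Then $(e,g)=g(z^0)$ for all $g$. The operator $T_w\,T_{w_0}^{-1}$ is a product of $L-\ell(w)$ inverse generators. So it contains the coordinate permutation $w_0$ only if $w=1$, and then with coefficient $t^{-L}\,\Theta_N$. Hence $(e,T_we)=\delta_{w,1}$.

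The coefficient of $1$ in $T_{v^{-1}}T_w$ is $t^{\ell(w)}\,\delta_{v,w}$. Therefore the $N!$ vectors $t^{-\ell(w)/2}\,T_w\,e$ form an orthonormal basis for $(\,\cdot\,,\cdot\,)$, which is thus hermitian and positive definite. As $(T_{w^{-1}}e,g)=(T_wg)(z^0)$, Parseval's identity gives $(f,g)=\langle f,g\rangle$.

\subsection{Norm of the free-fermion state}

We prove \eqref{eq:OmegaNorm}, writing $\Omega$ for $\Omega_\lambda|_Z$. Let $u$ be the shortest element of the coset $w_0\,(S_M\times S_{N-M})$. Repeated use of $T_i\,\rho=\rho\,T_{i+1}$ in \eqref{eq:Ycirc} gives
\[
 Y_M^\circ\cdots Y_1^\circ=t^{\binom M2}\,\rho_M^{\,M}=t^{\binom M2+M(N-M)}\,T_u^{-1}\,\rho^M\,.
\]
By \eqref{eq:Omega} and the remark after \eqref{eq:intertwine}, this operator acts on $\Omega$ as $t^{|\lambda|}$. Also $T_i\,\Omega=-\Omega$ for $i<M$ and $T_i\,\Omega=t\,\Omega$ for $i>M$. Therefore $T_{w_0}\,\Omega=(-1)^{\binom M2}\,t^{L-|\lambda|}\,\rho^M\,\Omega$. Since
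\[
 (\iota\,\rho^M\,\Omega)(z)=\overline{\Omega(z_M,\dots,z_1)}=(-1)^{\binom M2}\,\Theta_M\,\overline{\det\bigl(z_i^{\lambda_j}\bigr)}\,,
\]
we arrive at
\[
 \langle\Omega,\Omega\rangle=t^{-|\lambda|}\sum_{z\in Z}\overline{\Theta_N}\ \Theta_M^2\ \bigl|\det\bigl(z_i^{\lambda_j}\bigr)\bigr|^2\,.
\]
By \eqref{eq:shell} we have $\overline{\Theta_N}\,\Theta_M=([N]/N)^M\prod_{M<i<j}\theta_{ji}$. By \eqref{eq:symm}, the sum of this last product over the orderings of $z_{M+1},\dots,z_N$ is $[N-M]!$, and the sum of the remaining factor $\Theta_M$ over the orderings of $z_1,\dots,z_M$ is $[M]!$. What is left is the sum of $|\det(z_i^{\lambda_j})|^2$ over all sets of $M$ roots of unity. It equals $N^M$ by the Cauchy--Binet formula, which yields \eqref{eq:OmegaNorm}.

\end{document}
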